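\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}
\newcommand{\ddp}[2]{\lab\!\lab#1,#2\rab\!\rab}
\newcommand{\Dist}{(\cN)^{-1}_{\mu_\beta}}
\DeclareMathOperator{\spann}{span}

\newtheorem{theorem}{Theorem}[section]
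\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Mittag-Leffler Analysis: Chaos decomposition and the exact regularity of Donsker's delta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the exact regularity of Donsker's delta with respect to the infinite dimensional Mittag-Leffler measures $\mu_\beta$, $0<\beta<1$. To this end we construct an explicit orthogonal chaos decomposition of $L^2(\mu_\beta)$ and scales of distributions of finite order inside the distribution space of Mittag-Leffler analysis. Donsker's delta belongs to the Watanabe type space of order $-\alpha$ if and only if $\alpha>(1+\beta)/4$. More generally, for every $1<p<\infty$ and every number of variables we find the asymptotics of its $L^p$ size on polynomials of degree $n$, including the constant. For Donsker's delta at the origin the growth law changes at $p=3$.
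\end{abstract}

\section{Introduction}

\noindent In Gaussian analysis the Wiener--It\^o decomposition allows one to measure how singular a distribution is. The basic example is Donsker's delta $\delta_a(X)$ of a non-degenerate $d$-dimensional Gaussian vector $X$. By work of Watanabe \cite{Wa91,Wa93} it lies in the $L^p$-Sobolev space of order $-\alpha$ for $\alpha>d(1-1/p)$. For $p=2$ a recent proof of this result and of its optimality is given in \cite{BG26}.

Mittag-Leffler analysis was founded by Grothaus, Jahnert, Riemann and da Silva \cite{GJRS15}. They showed that the Mittag-Leffler measures $\mu_\beta$, $0<\beta<1$, have no Wick ordered polynomials. With the biorthogonal systems of \cite{KSWY98} they built a distribution space $\Dist$, and they proved that it contains Donsker's delta \cite[Theorem 5.3]{GJRS15}. This theorem has been applied to the fractional heat equation and to local times \cite{GJ16}, and it has been extended to products of Mittag-Leffler measures \cite{BGO21} and to generalized Wright measures \cite{BCS24}. All these results place Donsker's delta in a space of the type $(\cN)^{-1}$. Such a space is very large, since every holomorphic germ is the transform of one of its elements. To our knowledge no counterpart of Watanabe's theorem has been obtained.

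In this paper we prove such a counterpart in sharp form. First we decompose $L^2(\mu_\beta)$ orthogonally according to the polynomial degree (Theorem \ref{thm:chaos}). This yields Watanabe type spaces $\cD^{-\alpha}$, which we characterize in Theorem \ref{thm:char}. They are the case $p=t=2$ of a Besov type scale $\cB^{-\alpha}_{p,t}\subset\Dist$. Our main result, Theorem \ref{thm:main}, gives the exact asymptotics of the norm of $\delta_a(X)$ on polynomials of degree $n$. It implies that the critical order of Donsker's delta is
\begin{equation}\label{eq:alpha}
\alpha_*=\begin{cases}
\dfrac{1+\beta}{2}\,d\Bigl(1-\dfrac1p\Bigr) & \text{if } a\neq0,\text{ or if } a=0,\ d=1,\ p\le3,\\[2ex]
(1+\beta)\Bigl(1-\dfrac2p\Bigr) & \text{if } a=0,\ d=1,\ p\ge3,
\end{cases}
\end{equation}
and it decides every endpoint case (Corollary \ref{cor:reg}). For $a=0$ and $d\ge2$ Donsker's delta does not exist. In particular, the distribution constructed in \cite{GJRS15} lies in $\cD^{-\alpha}$ exactly for $\alpha>(1+\beta)/4$. Thus it is more regular than in the Gaussian case, where the threshold is $1/2$.

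Several of our tools are known. The representation of grey noise as a randomly scaled Gaussian noise is found in \cite{MP08,GJRS15}. That the scale can be read off from one sample goes back to \cite{CM47}, see also \cite{dSE16}. Orthogonalization by degree is a general procedure \cite{Sko74}, which was carried out for L\'evy noises in \cite{Ly03}. The passage from extremal problems for polynomials to extremal problems for functions of exponential type is modelled on \cite{LL15,Ga21}. The step particular to our problem is to regard the order of a Gaussian chaos as an angular frequency in an auxiliary plane. It shows that a polynomial of degree $n$ reaches, at scale $r$, the Gaussian chaoses up to an order proportional to $r\,n^{(1+\beta)/2}$, and essentially no others.

\section{The Mittag-Leffler measure and its chaos decomposition}

\noindent Let $\cN\subset\cH\subset\cN'$ be a real nuclear triple as in \cite[Section 3]{GJRS15}, with bilinear pairing $\lab\cdot,\cdot\rab$ and norm $|\cdot|$ on $\cH$. Throughout we assume $\dim\cH=\infty$ and $0<\beta<1$. The Mittag-Leffler measure $\mu_\beta$ on $\cN'$ has the characteristic function $\mathrm{E}_\beta(-\frac12\lab\varphi,\varphi\rab)$, where $\mathrm{E}_\beta(z)=\sum_n z^n/\Gamma(\beta n+1)$. The standard Gaussian measure is denoted by $\mu_1$.

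By \cite[Theorem 4.4]{GJRS15}, $\mu_\beta$ is the image of $m(r)\rmd r\otimes\mu_1$ under $(r,\omega)\mapsto r\omega$, where
\[
m(r):=2rM_\beta(r^2),\quad r>0,
\]
and $M_\beta$ is the $M$-Wright function. This function is continuous and strictly positive on $[0,\infty)$. It satisfies $M_\beta(0)=1/\Gamma(1-\beta)$ and
\begin{gather}
\int_0^\infty s^xM_\beta(s)\rmd s=\frac{\Gamma(x+1)}{\Gamma(\beta x+1)},\quad x>-1,\label{eq:moments}\\
\lim_{r\to\infty}\frac{\log M_\beta(r^2)}{r^\lambda}=-b,\qquad \lambda:=\frac{2}{1-\beta},\quad b:=(1-\beta)\beta^{\beta/(1-\beta)},\label{eq:tail}
\end{gather}
see \cite{MMP10} or \cite[Appendix A]{GJRS15}. We write $\cP_n$ for the complex span of the functions $\lab\cdot,\xi\rab^l$, $\xi\in\cN$, $l\le n$, and $\cP:=\bigcup_n\cP_n$.

\begin{lemma}\label{lem:scale}
Let $(e_i)\subset\cN$ be an orthonormal sequence in $\cH$. The limit
\[
R^2:=\lim_{N\to\infty}\frac1N\sum_{i=1}^N\lab\cdot,e_i\rab^2,\qquad R>0,
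\]
exists $\mu_\beta$-almost surely and in every $L^q(\mu_\beta)$, $q<\infty$. The pair $(R,\omega/R)$ has the law $m(r)\rmd r\otimes\mu_1$. For $\xi_1,\dots,\xi_l\in\cH$ the function $R^{2j}\prod_i\lab\cdot,\xi_i\rab$ lies in the $L^q(\mu_\beta)$-closure of $\cP_{2j+l}$.
\end{lemma}

\begin{proof}
Under $\mu_1$ the averages tend to $1$ almost surely and in every $L^q$. So at the point $r\omega$ they tend to $r^2$, which has all moments. This proves the first two claims. For the last one, replace $R^2$ by the averages and the $\xi_i$ by approximations from $\cN$, and use H\"older's inequality.
\end{proof}

Let $I_k(f)\in L^2(\mu_1)$, $f\in\cH_\C^{\widehat\otimes k}$, be the multiple Wiener--It\^o integral, with squared norm $k!|f|^2$. Let $\pi_{k,j}$, $j\in\N_0$, be the orthonormal polynomials of the measure $s^kM_\beta(s)\rmd s$ on $(0,\infty)$. We set
\[
\Psi_{k,j}(f)(\omega):=\pi_{k,j}(R^2)\,R^k\,I_k(f)(\omega/R).
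\]

\begin{theorem}\label{thm:chaos}
Every $F\in L^2(\mu_\beta)$ has a unique orthogonal expansion
\[
F=\sum_{k,j\ge0}\Psi_{k,j}(f_{k,j}),\qquad \|F\|^2_{L^2(\mu_\beta)}=\sum_{k,j\ge0}k!\,|f_{k,j}|^2 .
\]
The $n$-th chaos $\cC_n:=\overline{\cP_n}\ominus\overline{\cP_{n-1}}$, where $\cP_{-1}:=\{0\}$, consists exactly of the sums with $k+2j=n$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:scale} identifies $L^2(\mu_\beta)$ with $L^2(m)\otimes L^2(\mu_1)$. By \eqref{eq:tail} the measure $s^kM_\beta(s)\rmd s$ has exponential moments, so the polynomials are dense in its $L^2$ space. Hence for each $k$ the functions $\pi_{k,j}(r^2)r^k$ form an orthonormal basis of $L^2(m)$. Together with the Wiener--It\^o decomposition this gives the expansion.

Let $\xi\in\cN$ be a unit vector and $H_k$ the monic Hermite polynomial. Then $\Psi_{k,j}(\xi^{\otimes k})=\pi_{k,j}(R^2)R^kH_k(\lab\cdot,\xi\rab/R)$ is a combination of functions $R^{2i}\lab\cdot,\xi\rab^l$ with $2i+l\le k+2j$. By Lemma \ref{lem:scale} and density, $\Psi_{k,j}(f)\in\overline{\cP_{k+2j}}$ for all $f$. Conversely,
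\[
\lab\cdot,\xi\rab^n=\sum_{k+2j=n}\frac{n!}{2^jj!\,k!}\,R^{2j}R^kH_k(\lab\cdot,\xi\rab/R)
\]
is a combination of the $\Psi_{k,j}(\xi^{\otimes k})$ with $k+2j\le n$. Thus $\overline{\cP_n}$ consists of the sums with $k+2j\le n$.
\end{proof}

\begin{remark}
This is consistent with \cite[Theorem 3.8]{GJRS15}, which excludes orthogonal systems made of polynomials in single variables $\lab\cdot,\xi\rab$. Our polynomials also contain the variable $R^2$, which has degree two.
\end{remark}

\section{Distributions of finite order}

\noindent We use the space $\Dist$ only through its characterization theorem, see \cite{KSWY98} and \cite[Theorem 4.9, Lemma 5.1]{GJRS15}. It states that the transform
\[
T\Phi(\varphi)=\ddp{\Phi}{\e^{\ii\lab\cdot,\varphi\rab}}=\sum_{n=0}^\infty\frac{\ii^n}{n!}\ddp{\Phi}{\lab\cdot,\varphi\rab^n}
\]
is a topological isomorphism from $\Dist$ onto the space of germs of holomorphic functions at $0\in\cN_\C$. From now on $1<p<\infty$ and $1/p+1/q=1$.

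\begin{definition}
For a linear functional $\Phi$ on $\cP$ let
\[
\|\Phi\|_{n,p}:=\sup\bigl\{|\ddp{\Phi}{P}| : P\in\cP_n,\ \|P\|_{L^q(\mu_\beta)}\le1\bigr\}.
\]
For $\alpha>0$ and $1\le t\le\infty$ let $\cB^{-\alpha}_{p,t}$ be the Banach space of all $\Phi$ for which the $\ell^t$-norm of $(2^{-j\alpha/2}\|\Phi\|_{2^j,p})_{j\ge0}$ is finite. We put $\cD^{-\alpha}:=\cB^{-\alpha}_{2,2}$.
\end{definition}

By the Hahn--Banach theorem, $\|\Phi\|_{n,p}$ is the least $L^p(\mu_\beta)$-norm of a function that acts on $\cP_n$ in the same way as $\Phi$.

\begin{proposition}\label{prop:embed}
There are continuous inclusions $L^p(\mu_\beta)\subset\cB^{-\alpha}_{p,t}\subset\Dist$. For $\Phi\in\cB^{-\alpha}_{p,t}$ the function $T\Phi$ is entire, and $T\Phi(\varphi)$ depends continuously on $\Phi$. In particular the second inclusion is strict.
\end{proposition}

\begin{proof}
The first inclusion follows from H\"older's inequality. It is injective because $\mu_\beta$ has exponential moments, so that $\cP$ is dense in $L^q(\mu_\beta)$. If $\Phi$ has norm one in $\cB^{-\alpha}_{p,t}$, then $\|\Phi\|_{n,p}\le C(1+n)^{\alpha/2}$. For $\varphi\in\cN_\C$ with $|\varphi|\le A$ we have
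\[
\|\lab\cdot,\varphi\rab^n\|_{L^q(\mu_\beta)}\le 2^{-n}n!\,\|\e^{2|\lab\cdot,\varphi\rab|}\|_{L^q(\mu_\beta)}\le C_A2^{-n}n!.
\]
So the series $T\Phi$ converges uniformly on $\{|\varphi|\le A\}$, with a bound independent of $\Phi$. Now apply the characterization theorem.
\end{proof}

The next theorem shows that $\cD^{-\alpha}$ is the exact analogue of the Watanabe space of order $-\alpha$.

\begin{theorem}\label{thm:char}
A distribution $\Phi\in\Dist$ belongs to $\cD^{-\alpha}$ if and only if
\[
T\Phi(\varphi)=\sum_{k,j\ge0}\ii^k\lab f_{k,j},\varphi^{\otimes k}\rab\int_0^\infty\pi_{k,j}(s)s^k\e^{-s\lab\varphi,\varphi\rab/2}M_\beta(s)\rmd s
\]
with kernels $f_{k,j}\in\cH_\C^{\widehat\otimes k}$ such that $\sum_{k,j}(1+k+2j)^{-\alpha}k!\,|f_{k,j}|^2<\infty$. This sum is the square of an equivalent norm. With $\Phi_l:=\sum_{k+2j=l}\Psi_{k,j}(f_{k,j})\in\cC_l$ we have $\Phi=\sum_l\Phi_l$ and
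\begin{equation}\label{eq:parseval}
\|\Phi\|_{n,2}^2=\sum_{l\le n}\|\Phi_l\|^2_{L^2(\mu_\beta)}.
\end{equation}
\end{theorem}

\begin{proof}
By the Riesz theorem, the functionals with $\|\Phi\|_{n,2}<\infty$ for all $n$ correspond bijectively to the sequences $\Phi_l\in\cC_l$, and \eqref{eq:parseval} holds. Since $\sum_{j:\,2^j\ge l}2^{-j\alpha}$ is comparable to $(1+l)^{-\alpha}$, we obtain the equivalence of norms and the convergence of $\sum_l\Phi_l$ in $\cD^{-\alpha}$. By Proposition \ref{prop:embed} we may apply $T$ term by term. The formula then follows from $\int I_k(f)\e^{\ii r\lab\cdot,\varphi\rab}\rmd\mu_1=(\ii r)^k\lab f,\varphi^{\otimes k}\rab\e^{-r^2\lab\varphi,\varphi\rab/2}$. The converse holds because $T$ is injective.
\end{proof}

\section{Polynomials in the scale and in Gaussian variables}

\noindent In this section we prove the finite dimensional estimates on which the main theorem rests. Fix $d\in\N$ and let $\rho$ be the standard Gaussian density on $\R^d$. The norms $\|\cdot\|_q$ refer to Lebesgue measure. The letters $c,C$ denote positive constants which may depend on the fixed parameters, but not on the degrees or on the polynomials considered. The degree $n$ is always large. With $\gamma_\lambda$ and $\tau_n$ as in \eqref{eq:tau} below we put
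\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda_n:=\tau_n(\lambda,b/q)=\frac{2\beta^{\beta/2}}{1+\beta}\Bigl(\frac{1-\beta}{q\gamma_\lambda}\Bigr)^{\frac{1-\beta}{2}}n^{\frac{1+\beta}{2}}.
\end{equation}

Let $\cV_{n,k}:=\spann\{r^{k+2j}: j\ge0,\ k+2j\le n\}$ and
\[
\cW_n:=\Bigl\{\sum_{\kappa\in\N_0^d,\,|\kappa|\le n}u_\kappa(r)y^\kappa : u_\kappa\in\cV_{n,|\kappa|}\Bigr\}.
\]
For a function $F$ on $(0,\infty)\times\R^d$ we write
\[
F_r:=F(r,\cdot)\rho^{1/q},\qquad \|F\|:=\Bigl(\int_0^\infty\|F_r\|_q^q\,m(r)\rmd r\Bigr)^{1/q}.
\]
Let $h_\kappa$ be the rescaled Hermite polynomials for which the functions $\psi_\kappa:=h_\kappa\rho^{1/q}$ are orthonormal in $L^2(\R^d)$. Hermite functions satisfy $\|\psi_\kappa\|_s\le C(1+|\kappa|)^d$ for all $1\le s\le\infty$. Since $\cV_{n,k+2}\subset\cV_{n,k}$, the elements of $\cW_n$ are also exactly the sums
\begin{equation}\label{eq:expand}
F=\sum_{|\kappa|\le n}u_\kappa(r)h_\kappa(y),\qquad u_\kappa\in\cV_{n,|\kappa|}.
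\end{equation}
Here $u_\kappa(r)=\int F_r\psi_\kappa\rmd y$, and so
\begin{equation}\label{eq:coeff}
\|u_\kappa\|_{L^q(m)}\le C(1+|\kappa|)^d\|F\|.
\end{equation}

A function $u$ on $[0,\infty)$ is lifted to the plane by
\[
u^{[k]}(r\cos\vartheta,r\sin\vartheta):=u(r)\e^{\ii k\vartheta}.
\]
The lift of $r^{k+2j}$ is $(x_1+\ii x_2)^k(x_1^2+x_2^2)^j$. Hence $u^{[k]}$ is a polynomial of degree at most $n$ if $u\in\cV_{n,k}$. Conversely, the $k$-th Fourier coefficient in $\vartheta$ of a polynomial of degree at most $n$ on $\R^2$ belongs to $\cV_{n,k}$.

We write $f(y)=\int\e^{\ii\xi\cdot y}\hat f(\xi)\rmd\xi$ and call the support of $\hat f$ the spectrum of $f$. Let $PW^q(\R^D)$ be the space of all $f\in L^q(\R^D)$ with spectrum in the closed unit ball. Such functions satisfy $\|f\|_\infty\le C\|f\|_q$ and have bounded derivatives. We need the Nikolskii constant
\[
\mathsf C_{q,d}:=\sup\{|f(0)| : f\in PW^q(\R^d),\ \|f\|_q=1\}.
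\]
By Plancherel's theorem, $(2\pi)^d\,\mathsf C_{2,d}^2$ is the volume of the unit ball.

Let $PW_0$ be the subspace of Schwartz functions with spectrum in the open unit ball. It is dense in $PW^q$. Indeed, take a radial $g\in PW_0$ with $g(0)=1$ and let $\theta\uparrow1$ in $f(\theta y)g((1-\theta)y)$. In the plane this approximation preserves the form $u^{[k]}$.

\subsection{Upper estimates}

\begin{lemma}\label{lem:gauss}
Let $N_k$ be the best constant in $\|Q\rho^{1/q}\|_\infty\le N_k\|Q\rho^{1/q}\|_q$ for polynomials $Q$ on $\R^d$ of degree at most $k$. Then
\[
\limsup_{k\to\infty}\,(2k/q)^{-d/(2q)}N_k\le\mathsf C_{q,d}.
\]
\end{lemma}

\begin{proof}
Put $\tau:=\tau_k(2,\frac1{2q})=\sqrt{2k/q}$. Take an extremal $Q$, and normalize the entire function $g_k(z):=Q(z)\e^{-z\cdot z/(2q)}$ by $\sup_{\R^d}|g_k|=|g_k(y_k)|=1$ with some $y_k\in\R^d$. For $y,w\in\R^d$ we apply Lemma \ref{lem:A1}(i) below to $Q$ on the line through $y$ in the direction $w$. Since the Gaussian weight factorizes, this gives
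\[
|g_k(y+\ii w)|\le\exp\bigl(\tau|w|+|w|^2/(2q)\bigr).
\]
So the functions $g_k(y_k+z/\tau)$ form a normal family. Each limit $f$ satisfies $|f(0)|=1$ and $|f(y+\ii w)|\le\e^{|w|}$. By the Paley--Wiener--Schwartz theorem its spectrum lies in the closed unit ball. Along the corresponding subsequence, Fatou's lemma gives $\liminf\tau^{d/q}\|g_k\|_q\ge\|f\|_q\ge1/\mathsf C_{q,d}$. Since $\|g_k\|_q=1/N_k$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:modes}
Let $\eps>0$. There is $b_1<b$ such that every $u\in\cV_{n,k}$ with $\|u\|_{L^q(m)}\le1$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $|u(r)|\le C\Lambda^{2/q}\exp(b_1r^\lambda)$ for all $r\ge0$.
\item $|u^{[k]}(x+\ii w)|\le C\Lambda^{2/q}\exp\bigl(C|x|^\lambda+(1+\eps)\Lambda|w|\bigr)$ for all $x,w\in\R^2$ with $|x|,|w|\le2\log n$.
\item $|u(r)|\le C\Lambda^{2/q}\e^{-ck}$ if $r\le\log n$ and $k\ge(1+\eps)\Lambda r$.
\end{enumerate}
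\end{lemma}

\begin{proof}
Choose $\eps'>0$ with $(1+\eps')^2\le1+\eps$ and $b_1:=(1+\eps')b/q<b$. By \eqref{eq:tail} and positivity, $M_\beta(r^2)\ge c\exp(-qb_1r^\lambda)$. Since $u$ is even or odd, (i) follows from Lemma \ref{lem:A1}(ii).

For (ii) write $w=|w|e$ and $x=x^\perp+x_0e$, where $e$ is a unit vector and $x^\perp\perp e$. By (i) we have for real $s$
\[
|u^{[k]}(x^\perp+se)|\le C\Lambda^{2/q}\exp\bigl(C|x^\perp|^\lambda+(1+\eps')b_1|s|^\lambda\bigr).
\]
Apply Lemma \ref{lem:A1}(i), with $K=1+\eps'$, to this polynomial in $s$ at the point $x_0+\ii|w|$. As $\tau_n(\lambda,(1+\eps')b_1)=(1+\eps')^{2/\lambda}\Lambda\le(1+\eps')\Lambda$, we get (ii).

For (iii) we rotate by an imaginary angle. Fix $\sigma>0$ so small that $\sinh\sigma\le1$ and $(1+\eps/2)\sinh\sigma<(1+\eps)\sigma$. The explicit form of the lift shows that
\[
u^{[k]}(r\cosh\sigma,-\ii r\sinh\sigma)=\e^{k\sigma}u(r).
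\]
We use (ii) with $\eps/2$, and note that $r^\lambda=o(\Lambda r)$ uniformly for $r\le\log n$. This yields
\[
|u(r)|\le C\Lambda^{2/q}\exp\Bigl(-k\sigma+\Lambda r\bigl((1+\eps/2)\sinh\sigma+o(1)\bigr)\Bigr).
\]
It remains to insert $\Lambda r\le k/(1+\eps)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\eps>0$ and $k(r):=\lfloor(1+\eps)\Lambda r\rfloor$. For $F\in\cW_n$ with $\|F\|\le1$ and all $r>0$,
\[
\|F_r\|_\infty\le N_{k(r)}\|F_r\|_q\1_{\{r\ge1/\Lambda\}}+C\Lambda^{2/q}\e^{-c\Lambda r}+n^C\e^{b_1r^\lambda}\1_{\{r>\log n\}}.
\]
\end{proposition}

\begin{proof}
For $r>\log n$ we estimate every term of \eqref{eq:expand} by \eqref{eq:coeff} and Lemma \ref{lem:modes}(i). For $r\le\log n$ split $F_r=F_r'+F_r''$, where $F_r''$ contains the terms with $|\kappa|>k(r)$. By \eqref{eq:coeff} and Lemma \ref{lem:modes}(iii),
\[
\|F_r''\|_q+\|F_r''\|_\infty\le C\Lambda^{2/q}\sum_{|\kappa|>k(r)}(1+|\kappa|)^{2d}\e^{-c|\kappa|}\le C\Lambda^{2/q}\e^{-c\Lambda r/2}.
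\]
If $r\ge1/\Lambda$, we use $\|F_r'\|_\infty\le N_{k(r)}(\|F_r\|_q+\|F_r''\|_q)$. In the second product the factor $N_{k(r)}$ grows at most like a power of $\Lambda r$, so it is absorbed by decreasing $c$. If $r<1/\Lambda$, then $F_r'$ has a bounded number of terms, and Lemma \ref{lem:modes}(i) gives $\|F_r'\|_\infty\le C\Lambda^{2/q}$.
\end{proof}

\subsection{Approximation}

\noindent Next we show that the degrees below $\Lambda r$ are all available. We call functions $E_n(r,y)$ \emph{negligible} if there are $b_0<b/q$ and $b_0'<1/(2q)$ such that for every $N\in\N$
\[
|E_n(r,y)|\le C_Nn^{-N}\exp(b_0r^\lambda+b_0'|y|^2),\qquad r>0,\ y\in\R^d.
\]
In this case $\|E_n\|=O(n^{-N})$ for every $N$.

\begin{proposition}\label{prop:approx}
Each of the following functions differs from an element of $\cW_n$ by a negligible function.
\begin{enumerate}[label=(\roman*)]
\item The function $u(\Lambda r)h_\kappa(y)$, for fixed $\kappa$ and $u$ with $u^{[|\kappa|]}\in PW_0(\R^2)$.
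\item The function
\[
\chi\Bigl(\frac{r-r_0}{\ell}\Bigr)f\Bigl(\sqrt{2\Lambda r_0/q}\,(y-y_0)\Bigr),\qquad\ell:=\Lambda^{\eps-1},
\]
for fixed $\chi\in C_c^\infty((-1,1))$, $f\in PW_0(\R^d)$ and $0<\eps<\frac12$. For each fixed $A$ this holds uniformly in $\Lambda^{2\eps-1}\le r_0\le A$ and $y_0\in\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a general observation. Let $\theta'<1$, and let $g^{[k]}$ be a Schwartz function, where $g$ and $k$ may depend on $n$. Suppose that its Fourier transform has $L^1$-norm at most $n^C$, and that the $L^1$-norm over $\{|\xi|>\theta'\Lambda\}$ is $O(n^{-N})$ for every $N$. Choose $b_0<b/q$ such that the constant $\tau_n(\lambda,b_0)/\Lambda$ exceeds $\theta'$. We discard the frequencies $|\xi|>\theta'\Lambda$, approximate the rest by Lemma \ref{lem:A2} below, and take the $k$-th Fourier coefficient in $\vartheta$. This gives $\tilde g\in\cV_{n,k}$ with
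\begin{equation}\label{eq:radial}
|g(r)-\tilde g(r)|\le C_Nn^{-N}\exp(b_0r^\lambda),\qquad N\in\N.
\end{equation}
The choice $g(r)=u(\Lambda r)$ proves (i).

For (ii) let the spectrum of $f$ lie in the ball of radius $\theta\in(0,1)$, and put $k:=\lceil\theta\Lambda r_0\rceil\ge\theta\Lambda^{2\eps}$. The second factor has its spectrum in the ball of radius $\sqrt\theta\,\tau_k(2,\frac1{2q})$, and its Fourier transform has $L^1$-norm $\|\hat f\|_1$. Take $b_0'<1/(2q)$ close to $1/(2q)$. By Lemma \ref{lem:A2} this factor differs from a polynomial $Q$ of degree at most $k$ by at most $C\e^{-ck}\exp(b_0'|y|^2)$. Write $Q=Q_k+Q_{k-1}$, where $Q_l$ has the parity of $l$. Then $\deg Q_l\le l$ and $|Q_l(y)|\le C\exp(b_0'|y|^2)$, and $\tilde g(r)Q_l(y)\in\cW_n$ for every $\tilde g\in\cV_{n,l}$.

So it suffices to check that the observation applies to $g^{[l]}$, where $g(r)=\chi((r-r_0)/\ell)$ and $l\in\{k-1,k\}$. Its Fourier transform is the bounded function
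\[
\frac1{4\pi^2}\int_{\R^2}g(|x|)\,\e^{\ii(l\vartheta(x)-\xi\cdot x)}\rmd x .
\]
On the support of the integrand we have $|l\nabla\vartheta|=l/|x|\le(\theta+o(1))\Lambda$. Fix $\theta'\in(\theta,1)$ and let $|\xi|>\theta'\Lambda$. Then the gradient of the phase has length at least $c|\xi|$. The derivatives of the phase of order $j\ge2$ are $O(lr_0^{-j})=O(|\xi|\ell^{1-j})$, and those of $g(|x|)$ of order $j$ are $O(\ell^{-j})$. Hence $N$ integrations by parts bound the integral by $C_N(\ell|\xi|)^{-N}$. For $N>2$ the integral of this bound over $\{|\xi|>\theta'\Lambda\}$ is $O(\Lambda^{2-\eps N})$, as required.
\end{proof}

\section{The regularity of Donsker's delta}

\noindent Let $\eta_1,\dots,\eta_d\in\cH$ be orthonormal, $X:=(\lab\cdot,\eta_i\rab)_{i\le d}$ and $a\in\R^d$. Linearly independent vectors are reduced to this case by the rule $\delta_a(BX)=|\det B|^{-1}\delta_{B^{-1}a}(X)$ for invertible matrices $B$. The density of $X$ at $a$ is $\int r^{-d}\rho(a/r)m(r)\rmd r$. Since $M_\beta(0)>0$, it is infinite if $a=0$ and $d\ge2$, and then Donsker's delta cannot be tested even against a constant. We therefore assume that
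\[
a\ne0\quad\text{or}\quad d=1.
\]
For $\varphi\in\cN_\C$ let $\lab\eta,\varphi\rab:=(\lab\eta_i,\varphi\rab)_{i\le d}$ and $\varphi^\perp:=\varphi-\sum_i\lab\eta_i,\varphi\rab\eta_i$.

\begin{definition}
Donsker's delta $\delta_a=\delta_a(X)$ is the element of $\Dist$ with
\begin{equation}\label{eq:T}
T\delta_a(\varphi)=\int_0^\infty\exp\Bigl(\ii\,a\cdot\lab\eta,\varphi\rab-\frac{r^2}2\lab\varphi^\perp,\varphi^\perp\rab\Bigr)r^{-d}\rho(a/r)m(r)\rmd r .
\end{equation}
\end{definition}

The right-hand side is entire by \eqref{eq:tail}. For $d=1$ this is the weak integral $\frac1{2\pi}\int\e^{\ii x(X-a)}\rmd x$ of \cite[Theorem 5.3, Proposition 5.6]{GJRS15}. Indeed, the transform of that integral is
\[
\frac1{2\pi}\int_0^\infty\!\!\int_\R\e^{-\ii xa}\exp\Bigl(-\frac{r^2}2\lab x\eta+\varphi,x\eta+\varphi\rab\Bigr)\rmd x\;m(r)\rmd r,
\]
and the integration in $x$ gives \eqref{eq:T}. We introduce the functional
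\[
LF=L_aF:=\int_0^\infty F(r,a/r)\,r^{-d}\rho(a/r)m(r)\rmd r .
\]
For negligible functions $E_n$ we have $L|E_n|=O(n^{-N})$ for every $N$.

\begin{lemma}\label{lem:reduce}
It holds that $\|\delta_a\|_{n,p}=\sup\{|LF| : F\in\cW_n,\ \|F\|\le1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scale} the vector $Y:=X/R$ is standard Gaussian and independent of $R$. Hence $\|F(R,Y)\|_{L^q(\mu_\beta)}=\|F\|$. For $\xi\in\cN$ we have $\lab\cdot,\xi\rab=R(Y\cdot\lab\eta,\xi\rab+|\xi^\perp|Z)$, where $Z$ is standard Gaussian and independent of $(R,Y)$. So $P=\lab\cdot,\xi\rab^l$ satisfies $\E[P\mid R,Y]=F(R,Y)$ with
\[
F(r,y)=r^l\,\E\bigl(y\cdot\lab\eta,\xi\rab+|\xi^\perp|Z\bigr)^l\in\cW_l .
\]
Comparing Taylor coefficients in \eqref{eq:T} gives $\ddp{\delta_a}{P}=LF$. By linearity, conditioning maps $\cP_n$ into $\cW_n$ and turns $\delta_a$ into $L$. As it is a contraction in $L^q$, we obtain ``$\le$''.

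Conversely let $F\in\cW_n$. Then $F(R,Y)$ is a combination of functions $R^{2j}X^\kappa$ with $2j+|\kappa|\le n$. By Lemma \ref{lem:scale} it is the $L^q$-limit of polynomials $P_i\in\cP_n$. Their conditional expectations converge to $F$ in the finite dimensional space $\cW_n$. Thus $\ddp{\delta_a}{P_i}\to LF$, which proves ``$\ge$''.
\end{proof}

Two constants enter the result. The first one is
\[
J:=\int_0^\infty r^{-d(p+1)/2}\rho(a/r)m(r)\rmd r .
\]
It is finite if and only if $a\ne0$ or $p<3$. For $a=0$ and $p<3$ formula \eqref{eq:moments} gives
\begin{equation}\label{eq:J}
J=\frac{\Gamma((3-p)/4)}{\sqrt{2\pi}\;\Gamma(1-\beta(p+1)/4)}.
\end{equation}
For the second one let $d=1$ and $p>3$. Let $\cE$ be the space of finite sums $G=\sum_ku_k(r)h_k(y)$ with $u_k^{[k]}\in PW^q(\R^2)$. We put
\[
\|G\|_*^q:=\int_0^\infty\|G_r\|_q^q\,2r\rmd r,\qquad L_*G:=2\rho(0)\int_0^\infty G(r,0)\rmd r,
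\]
and $\mathsf K_p:=\sup\{|L_*G| : G\in\cE,\ \|G\|_*=1\}$. This number does not depend on $\beta$. The functional $L_*$ is well defined, because boundedness on $[0,1]$ and H\"older's inequality on $[1,\infty)$ give
\begin{equation}\label{eq:L1}
\int_0^\infty|u_k|\rmd r\le C\|u_k^{[k]}\|_q.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\beta<1$, $1<p<\infty$, and let $\Lambda_n$ be the multiple of $n^{(1+\beta)/2}$ given in \eqref{eq:Lambda}. Then the following holds as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $a\ne0$, or if $a=0$, $d=1$ and $p<3$, then
\[
\|\delta_a\|_{n,p}\sim\mathsf C_{q,d}\,J^{1/p}\Bigl(\frac{2\Lambda_n}{q}\Bigr)^{\frac{d}{2q}}.
\]
\item If $a=0$, $d=1$ and $p=3$, then
\[
\|\delta_0\|_{n,3}\sim\mathsf C_{3/2,1}\Bigl(\frac{8\,\Lambda_n\log\Lambda_n}{3\sqrt{2\pi}\;\Gamma(1-\beta)}\Bigr)^{1/3}.
\]
\item If $a=0$, $d=1$ and $p>3$, then $0<\mathsf K_p<\infty$ and
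\[
\|\delta_0\|_{n,p}\sim\mathsf K_p\,\Gamma(1-\beta)^{-1/p}\,\Lambda_n^{1-2/p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:reduce} throughout, as well as the identity $2/q-1=1-2/p$.

\emph{Step 1: A general upper bound.} Let $F\in\cW_n$ with $\|F\|\le1$, and let $A\ge0$. We have $|F(r,a/r)|\rho(a/r)\le\|F_r\|_\infty\,\rho(a/r)^{1/p}$. We insert Proposition \ref{prop:upper} and apply H\"older's inequality to its first term. This gives
\begin{multline}\label{eq:upper}
\int_{A/\Lambda}^\infty|F(r,a/r)|\,r^{-d}\rho(a/r)m(r)\rmd r\\
\le\Bigl(\int_{\max(1,A)/\Lambda}^\infty N_{k(r)}^p\,r^{-dp}\rho(a/r)m(r)\rmd r\Bigr)^{1/p}+C\1_{\{a=0\}}\e^{-cA}\Lambda^{1-2/p}+o(1).
\end{multline}
For the second term we used that $r^{-d}\rho(a/r)^{1/p}m(r)$ is bounded if $a=0$, and is at most $C_Nr^N$ for every $N$ if $a\ne0$. The third term contributes at most $n^C\exp(-c(\log n)^\lambda)=o(1)$, since $b_1<b$.

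By Lemma \ref{lem:gauss} we have $N_{k(r)}\le C(\Lambda r)^{d/(2q)}$ for $r\ge1/\Lambda$, and there is $A_\eps$ such that
\begin{equation}\label{eq:Nk}
N_{k(r)}\le(1+\eps)\,\mathsf C_{q,d}\bigl(2(1+\eps)\Lambda r/q\bigr)^{d/(2q)},\qquad r\ge A_\eps/\Lambda .
\end{equation}
Note that $dp/(2q)-dp=-d(p+1)/2$.

\emph{Step 2: The upper bounds in (i) and (ii).} We take $A=0$ in \eqref{eq:upper} and put
\[
J_n:=\int_{1/\Lambda}^\infty r^{-d(p+1)/2}\rho(a/r)m(r)\rmd r.
\]
In case (i) we have $J_n\to J$, and in case (ii) we have $J_n\sim2\rho(0)M_\beta(0)\log\Lambda$. So both assertions read
\begin{equation}\label{eq:unified}
\|\delta_a\|_{n,p}\sim\mathsf C_{q,d}\,J_n^{1/p}(2\Lambda/q)^{d/(2q)}.
\end{equation}
In both cases the interval $[1/\Lambda,A_\eps/\Lambda]$ contributes $o(J_n)$ to $J_n$. If $a=0$, the term $\Lambda^{1-2/p}$ is of smaller order than the right-hand side of \eqref{eq:unified}. Indeed, $1-2/p<1/(2q)$ for $p<3$, while for $p=3$ the exponents agree and $J_n\to\infty$. Now \eqref{eq:upper}, \eqref{eq:Nk} and $\eps\to0$ give the upper bound in \eqref{eq:unified}.

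\emph{Step 3: The lower bounds in (i) and (ii).} Fix $f\in PW_0(\R^d)$ with $\|f\|_q=1$ and $f(0)>0$. Fix also $0\le\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$, and numbers $0<\eps<\frac12$ and $A>1$. Let $I:=[1/A,A]$ in case (i) and $I:=[\Lambda^{2\eps-1},1]$ in case (ii). With $\ell=\Lambda^{\eps-1}$ we set
\[
r_j:=j\ell,\qquad \chi_j(r):=\chi\Bigl(\frac{r-r_j}{\ell}\Bigr),\qquad\sigma_j:=\sqrt{2\Lambda r_j/q},
\]
\[
F(r,y):=\sum_{r_j\in I}\chi_j(r)\,r_j^{-d(p-1)/2}f\bigl(\sigma_j(y-a/r_j)\bigr).
\]
The number of terms and the coefficients are bounded by a power of $n$. So $F$ belongs to $\cW_n$ up to a negligible function, by Proposition \ref{prop:approx}(ii).

Uniformly in $j$ and in $r\in\operatorname{supp}\chi_j$ we have $r/r_j\to1$ and $\sigma_j\to\infty$, and the points $a/r_j$ stay bounded. Moreover $\sigma_j|a/r-a/r_j|=O(\Lambda^{\eps-1/2})$, this quantity being zero in case (ii). Therefore
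\[
LF\sim f(0)J_n',\qquad J_n':=\int_0^\infty\sum_{r_j\in I}\chi_j(r)\,r^{-d(p+1)/2}\rho(a/r)m(r)\rmd r .
\]
For the same reasons $\int|f(\sigma_j(y-a/r_j))|^q\rho(y)\rmd y\sim\sigma_j^{-d}\rho(a/r_j)$ uniformly in $j$. We use the convexity of $|\cdot|^q$, the bound $\sum_j\chi_j\le1$ and $q(p-1)=p$ to get
\begin{align*}
\|F\|^q&\le(1+o(1))\int_0^\infty\sum_{r_j\in I}\chi_j(r)\,r_j^{-dp/2}\sigma_j^{-d}\rho(a/r_j)m(r)\rmd r\\
&=(1+o(1))(2\Lambda/q)^{-d/2}J_n' .
\end{align*}
Consequently
\[
\|\delta_a\|_{n,p}\ge(1+o(1))f(0)\,(J_n')^{1/p}(2\Lambda/q)^{d/(2q)}.
\]
In case (i) the ratio $J_n'/J_n$ has a limit, which tends to $1$ as $A\to\infty$. In case (ii) the ratio tends to $1-2\eps$. Finally, $f(0)$ can be taken arbitrarily close to $\mathsf C_{q,d}$. This proves \eqref{eq:unified}.

\emph{Step 4: The lower bound in (iii).} Now let $a=0$, $d=1$ and $p>3$. Computing the integral in \eqref{eq:upper} with $N_{k(r)}\le C(\Lambda r)^{1/(2q)}$ gives $\|\delta_0\|_{n,p}\le C\Lambda^{1-2/p}$. It also gives, for each $A\ge1$ and large $n$,
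\begin{equation}\label{eq:tight}
\int_{A/\Lambda}^\infty|F(r,0)|\,r^{-1}m(r)\rmd r\le CA^{-\frac{p-3}{2p}}\Lambda^{1-2/p}\|F\|,\qquad F\in\cW_n,
\end{equation}
where $C$ does not depend on $A$.

Let $G\in\cE$ be such that all $u_k^{[k]}$ lie in $PW_0(\R^2)$. By Proposition \ref{prop:approx}(i) the function $F(r,y):=G(\Lambda r,y)$ belongs to $\cW_n$ up to a negligible function. By dominated convergence,
\[
\Lambda^2\|F\|^q\to M_\beta(0)\|G\|_*^q,\qquad\Lambda\,LF\to M_\beta(0)L_*G .
\]
By the density of $PW_0$ and \eqref{eq:L1}, these $G$ suffice to compute $\mathsf K_p$. Hence
\[
\liminf_{n\to\infty}\Lambda^{2/p-1}\|\delta_0\|_{n,p}\ge M_\beta(0)^{1/p}\,\mathsf K_p .
\]
In particular $\mathsf K_p<\infty$. A nonzero radial function $u_0^{[0]}\ge0$ in $PW_0(\R^2)$ shows that $\mathsf K_p>0$.

\emph{Step 5: The upper bound in (iii).} We first reduce to a bounded degree in $y$. For $F=\sum_ku_kh_k\in\cW_n$ with $\|F\|\le1$, and for $s>0$ and $k_0\in\N$, put
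\[
\tilde F:=\sum_{k\le k_0}\e^{-s(k+1/2)}u_kh_k\in\cW_n .
\]
The operator $\psi_k\mapsto\e^{-s(k+1/2)}\psi_k$ is the semigroup of the harmonic oscillator $\frac12(-q\partial_y^2+y^2/q)$. It is dominated by a heat semigroup, so it is a contraction on $L^q(\R)$. With \eqref{eq:coeff} this gives
\[
\|\tilde F\|\le1+C\sum_{k>k_0}(1+k)^2\e^{-sk}.
\]
By \eqref{eq:coeff} and Lemma \ref{lem:modes}(i), (iii) we have $|u_k(r)h_k(0)|\le C_A\Lambda^{2/q}\e^{-ck}$ for $r\le A/\Lambda$. So this range of $r$ contributes at most
\[
C_A\Lambda^{1-2/p}\sum_{k\ge0}\bigl(1-\e^{-s(k+1/2)}\1_{\{k\le k_0\}}\bigr)\e^{-ck}
\]
to $|L(F-\tilde F)|$. The range $r>A/\Lambda$ is controlled by \eqref{eq:tight}, applied to $F-\tilde F$. Given $\eps\in(0,1)$, we choose first $A$ large, then $s$ small, and then $k_0$ large. In this way we achieve, for all large $n$ and all such $F$,
\begin{equation}\label{eq:trunc}
\|\tilde F\|\le1+\eps,\qquad|L(F-\tilde F)|\le\eps\Lambda^{1-2/p}.
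\end{equation}

Now let $F^{(n)}\in\cW_n$ attain the supremum in Lemma \ref{lem:reduce}, and write
\[
G^{(n)}(r,y):=\Lambda^{-2/q}\tilde F^{(n)}(r/\Lambda,y)=\sum_{k\le k_0}g_{n,k}(r)h_k(y).
\]
By Lemma \ref{lem:modes}(ii) the polynomials $g_{n,k}^{[k]}$ form a normal family on $\C^2$. Their limits are bounded by $C_{\eps'}\e^{(1+\eps')|\operatorname{Im}z|}$ for every $\eps'>0$, so they have spectrum in the closed unit disc. They lie in $L^q(\R^2)$ by \eqref{eq:coeff} and Fatou's lemma. Hence every subsequence of $(G^{(n)})$ has a further subsequence which converges locally uniformly to some $G\in\cE$. Again by Fatou's lemma, $M_\beta(0)^{1/q}\|G\|_*\le1+\eps$. Along this subsequence
\[
\Lambda^{2/p-1}L\tilde F^{(n)}=2\rho(0)\int_0^\infty G^{(n)}(r,0)M_\beta(r^2/\Lambda^2)\rmd r\to M_\beta(0)L_*G,
\]
because the tails of the integrals are uniformly small by \eqref{eq:tight}. Together with \eqref{eq:trunc} we obtain
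\[
\limsup_{n\to\infty}\Lambda^{2/p-1}\|\delta_0\|_{n,p}\le(1+\eps)M_\beta(0)^{1/p}\,\mathsf K_p+\eps .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

Since $\Lambda_n$ is proportional to $n^{(1+\beta)/2}$, the norm $\|\delta_a\|_{n,p}$ is asymptotic to a positive multiple of $n^{\alpha_*/2}$, with an additional factor $(\log n)^{1/3}$ in case (ii). This gives the optimal regularity.

\begin{corollary}\label{cor:reg}
Let $\alpha_*$ be as in \eqref{eq:alpha}. Then $\delta_a(X)\in\cB^{-\alpha}_{p,t}$ if and only if
\[
\alpha>\alpha_*,\qquad\text{or}\qquad\alpha=\alpha_*,\ \ t=\infty\ \text{ and }\ (a,p)\ne(0,3).
\]
In particular, $\delta_a(X)\in\cD^{-\alpha}$ if and only if $\alpha>d(1+\beta)/4$.
\end{corollary}

For $p=2$ all constants are explicit. From \eqref{eq:parseval}, \eqref{eq:J} and $\mathsf C_{2,1}^2=1/\pi$ we get:

\begin{corollary}
For $0\ne\eta\in\cH$ the chaos components $\Phi_l$ of $\delta(\lab\cdot,\eta\rab)$ satisfy
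\[
\sum_{l\le n}\|\Phi_l\|_{L^2(\mu_\beta)}^2\sim\frac{\Gamma(1/4)}{\pi\sqrt{2\pi}\;\Gamma(1-3\beta/4)\,|\eta|^2}\,\sqrt{\Lambda_n},
\]
where $\Lambda_n$ is given by \eqref{eq:Lambda} with $q=2$.
\end{corollary}

The weak integral of \cite{GJRS15} can now be summed in norm.

\begin{corollary}
Let $d=1$, $a=0$ and $\alpha>\alpha_*$. Then
\[
\frac1{2\pi}\int_\R\e^{-\eps^2x^2/2}\,\e^{\ii xX}\rmd x\to\delta_0(X)\quad\text{in }\cB^{-\alpha}_{p,t}\text{ as }\eps\to0 .
\]
\end{corollary}

\begin{proof}
The integral equals $\eps^{-1}\rho(X/\eps)$. In the reduction of Lemma \ref{lem:reduce} it corresponds to the functional $\int L_{\eps z}\,\rho(z)\rmd z$. Since $\rho(a/r)\le\rho(0)$, Step 1 bounds the norm of $L_a$ on $\cW_n$ by $Cn^{\alpha_*/2}\log n$, uniformly in $a\in\R$. For fixed $n$ we have $L_a\to L_0$ on the finite dimensional space $\cW_n$ as $a\to0$. The claim follows by dominated convergence.
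\end{proof}

\begin{remark}
Theorem \ref{thm:main} cannot be obtained by integrating Gaussian norms over the scale. Given $R=r$, the Gaussian Donsker's delta at the origin has the expectation $\rho(0)/r$, and $1/R\notin L^p(\mu_\beta)$ for $p\ge2$. Note also that the first line of \eqref{eq:alpha} tends to Watanabe's exponent $d(1-1/p)$ as $\beta\to1$, while the constants in (ii) and (iii) tend to zero.
\end{remark}

\section*{Outlook}

\noindent In the grey noise space the choice $\eta=\1_{[0,t)}$, $t>0$, turns $\lab\cdot,\eta\rab$ into a generalized grey Brownian motion. So our results apply to the Donsker's delta used in \cite{GJ16} for the time-fractional heat equation and for local times. The exact regularity of the local times themselves is not addressed here. For $p\ne2$ we have measured regularity on a Besov type scale. We leave open how this scale compares with spaces of Bessel potential type for the number operator of Theorem \ref{thm:chaos}.

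\appendix

\section{Polynomials with Freud weights}

\noindent This appendix contains two lemmas of a classical type, compare \cite{NT87,Ga21}. We prove them in the form needed above. Here $\lambda\ge2$ and $b>0$ are arbitrary, and $W(x):=\exp(-b|x|^\lambda)$. We put
\begin{equation}\label{eq:tau}
\gamma_\lambda:=\frac{\sqrt\pi\,\Gamma(\lambda/2)}{2\,\Gamma((\lambda+1)/2)},\quad A_n:=\Bigl(\frac{\gamma_\lambda n}{b}\Bigr)^{1/\lambda},\quad\tau_n=\tau_n(\lambda,b):=\frac{\lambda}{\lambda-1}\,\frac{n}{A_n}.
\end{equation}
The Ullman density is
\[
v(t):=\frac\lambda\pi\int_0^{\sqrt{1-t^2}}(t^2+s^2)^{\lambda/2-1}\rmd s,\qquad|t|\le1,
\]
extended by zero. It is an even continuous probability density, and $\tau_n=\pi v(0)n/A_n$. Let $U(z):=\int\log|1-z/t|\,v(t)\rmd t$. We use two facts from \cite[Theorems I.1.3, III.2.1 and IV.5.1]{ST97}. First, $U(x)\le\gamma_\lambda|x|^\lambda$ on $\R$, with equality on $[-1,1]$. Second, every polynomial $P$ of degree at most $n$ satisfies
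\begin{equation}\label{eq:BW}
|P(z)|\le\e^{nU(z/A_n)}\max_{[-A_n,A_n]}|PW|,\qquad z\in\C .
\end{equation}
In particular, $|PW|$ attains its maximum over $\R$ in $[-A_n,A_n]$. A substitution gives for real $x$ and $h$
\[
U(x+\ii h)-U(x)=\frac{|h|}2\int_\R\log(1+s^{-2})\,v(x+|h|s)\rmd s .
\]
Since $\int_\R\log(1+s^{-2})\rmd s=2\pi$, this difference lies between $0$ and $\pi|h|\max v$, and
\begin{equation}\label{eq:U}
U(x+\ii h)-U(x)=\pi|h|\bigl(v(x)+o(1)\bigr)\quad\text{as }h\to0,\text{ uniformly in }x.
\end{equation}

\begin{lemma}\label{lem:A1}
Let $P$ be a polynomial on $\R$ of degree at most $n$.
\begin{enumerate}[label=(\roman*)]
\item For real $x$ and $h$ we have $|P(x+\ii h)|\le\|PW\|_\infty W(x)^{-1}\e^{K\tau_n|h|}$ with $K=\max v/v(0)$. If $\lambda=2$, then $K=1$. For general $\lambda$, any given $K>1$ is admissible provided that $|x|/A_n$ and $|h|/A_n$ are small enough.
\item $\|PW\|_\infty^q\le C\tau_n^2\int_\R|PW|^q\,|x|\rmd x$.
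\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:BW} and the above bounds for $U$. For $\lambda=2$ note that $v(t)=\frac2\pi\sqrt{1-t^2}$ is maximal at $0$.

For (ii) let $|PW|$ be maximal at $x_0\in[-A_n,A_n]$. The ratio $A_n^{\lambda-1}/\tau_n$ is constant, so $W(x)/W(x_0)$ is bounded above and below for $|x-x_0|\le1/\tau_n$. By (i) we get $|P(z)|\le C|P(x_0)|$ on the disc $|z-x_0|\le1/\tau_n$. Cauchy's estimate yields $|P(x)|\ge|P(x_0)|/2$ for $|x-x_0|\le c/\tau_n$. The integral of $|x|$ over this interval is at least $c^2\tau_n^{-2}$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $0<\theta<1$. If a function $f$ on $\R^D$ has an integrable Fourier transform supported in $\{|\xi|\le\theta\tau_n\}$, then there is a polynomial $P$ of degree at most $n$ with
\[
|f(y)-P(y)|\le C\e^{-cn}\|\hat f\|_1\exp(b|y|^\lambda),\qquad y\in\R^D .
\]
The constants depend only on $\lambda$ and $\theta$.
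\end{lemma}

\begin{proof}
Choose $-1=t_0<t_1<\dots<t_n=1$ such that each interval $[t_{j-1},t_j]$ has $v$-measure $1/n$. Put
\[
\Omega(z):=\exp\Bigl(-n\int\log|t|\,v(t)\rmd t\Bigr)\prod_{j=1}^n(z-t_j).
\]
If $|\operatorname{Im}z|=h>0$, the function $t\mapsto\log|z-t|$ is Lipschitz with constant $1/h$, and so $\bigl|\log|\Omega(z)|-nU(z)\bigr|\le2/h$. For real $x$ it follows that
\[
|\Omega(x)|\le|\Omega(x+\ii n^{-1/2})|\le\exp\bigl(n\gamma_\lambda|x|^\lambda+C\sqrt n\bigr).
\]

Fix $\theta'\in(\theta,1)$. We claim that there is $h>0$ with $U(x\pm\ii h)\ge\theta'\pi v(0)h$ for all real $x$. On a small interval $|x|\le x_0$ this holds for all small $h$, by \eqref{eq:U} and $U(x)\ge0$. For $|x|\ge x_0$ we have $U(x\pm\ii h)\ge U(x)\ge U(x_0)>0$, since $U$ is even and increasing on $[0,\infty)$. This proves the claim.

For $0\le\zeta\le\theta\pi v(0)$ let $P_\zeta$ be the Lagrange polynomial which interpolates $\e^{\ii n\zeta x}$ at $t_1,\dots,t_n$. Hermite's formula on the boundary of the strip $|\operatorname{Im}z|<h$ reads
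\[
\e^{\ii n\zeta x}-P_\zeta(x)=\frac{\Omega(x)}{2\pi\ii}\int\frac{\e^{\ii n\zeta z}}{\Omega(z)(z-x)}\rmd z,\qquad x\in\R .
\]
On this boundary $\e^{-2U}$ is integrable, and $\e^{-(n-2)U}\le C\e^{-n\theta'\pi v(0)h}$. Hence
\begin{align*}
|\e^{\ii n\zeta x}-P_\zeta(x)|&\le C\exp\bigl(n\gamma_\lambda|x|^\lambda+C\sqrt n-n(\theta'-\theta)\pi v(0)h\bigr)\\
&\le C\e^{-cn}\exp(n\gamma_\lambda|x|^\lambda).
\end{align*}
For $0<|\xi|\le\theta\tau_n$ we take $\zeta=A_n|\xi|/n$ and $x=\xi\cdot y/(A_n|\xi|)$. Then $n\zeta x=\xi\cdot y$ and $n\gamma_\lambda|x|^\lambda\le b|y|^\lambda$. Integration against $\hat f(\xi)\rmd\xi$ gives the polynomial $P$.
\end{proof}

\end{document}
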